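\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Multiplicity for critical fractional equations]{A short proof of multiplicity for critical fractional $p$-Laplacian equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the bifurcation and multiplicity theorem of Carl, Perera, and Tehrani for a critical fractional $p$-Laplacian equation in $\R^N$. The maximum of the energy along rays is a $C^1$-functional even when the origin is not a local minimizer, and its ordinary Lusternik-Schnirelmann levels can be compared directly with the eigenvalues. Uniform convergence of the solutions comes from one differential inequality. No linking, pseudo-index, or Moser iteration is needed.
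\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

The subject of this note is the equation
\begin{equation} \label{eq}
(- \Delta_p)^s\, u = \lambda\, a(x)\, |u|^{p - 2}\, u + \mu\, b(x)\, |u|^{q - 2}\, u + |u|^{r - 2}\, u \quad \text{in } \R^N.
\end{equation}
Here $0 < s < 1 < p < N/s$, the letter $r$ stands throughout for the critical exponent $p_s^\ast = Np/(N - sp)$, $p < q < r$, and $\lambda, \mu \ge 0$. The weights $a$ and $b$ are measurable, neither vanishes almost everywhere, and there are positive constants $\alpha, \beta, c_a, c_b$ such that
\begin{equation} \label{weights}
0 \le a(x) \le \frac{c_a}{1 + |x|^{N + \alpha}}, \qquad 0 \le b(x) \le \frac{c_b}{1 + |x|^{N + \beta}} \qquad \text{a.e.}
\end{equation}

Write $|\cdot|_\tau$ for the norm of $L^\tau(\R^N)$ and put
\[
\norm{u}^p = \int_{\R^{2N}} \frac{|u(x) - u(y)|^p}{|x - y|^{N+sp}}\, dx dy, \quad J(u) = \int_{\R^N} a\, |u|^p\, dx, \quad G(u) = \int_{\R^N} b\, |u|^q\, dx.
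\]
We work in $W = D^{s,\,p}(\R^N) = \set{u \in L^r(\R^N) : \norm{u} < \infty}$. This is a Banach space, and the largest constant $S$ in the Sobolev inequality $S\, |u|_r^p \le \norm{u}^p$ on $W$ is positive (see \cite{BGV}). By a solution of \eqref{eq} we mean a weak solution, that is, a critical point of the even $C^1$-functional
\[
E(u) = \frac{1}{p}\, \big(\norm{u}^p - \lambda\, J(u)\big) - \frac{\mu}{q}\, G(u) - \frac{1}{r}\, |u|_r^r, \quad u \in W.
\]

Let $\lambda_1 \le \lambda_2 \le \cdots$ be the minimax eigenvalues of
\begin{equation} \label{eig}
(- \Delta_p)^s\, u = \lambda\, a(x)\, |u|^{p - 2}\, u \quad \text{in } \R^N
\end{equation}
associated with the $\Z_2$-cohomological index (see \eqref{lambdaj}), and set $\delta = S/|a|_{N/sp}$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem} \label{main}
Let $\mu \ge 0$ and $k, m \ge 1$, and suppose that $\lambda_k = \cdots = \lambda_{k+m-1}$. Whenever $\lambda_k - \delta < \lambda < \lambda_k$, there are $m$ distinct pairs $\pm u_1^\lambda, \dots, \pm u_m^\lambda$ of solutions of \eqref{eq} with $E(u_j^\lambda) > 0$. They tend to zero in $D^{s,\,p}(\R^N) \cap L^\infty(\R^N)$ as $\lambda \nearrow \lambda_k$, and in fact
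\[
\|u_j^\lambda\| + |u_j^\lambda|_\infty = O\big((\lambda_k - \lambda)^{1/(r - p)}\big).
\]
\end{theorem}

This is the main theorem of Carl, Perera, and Tehrani \cite[Theorem 1.1]{CPT}, with a rate of convergence added. The same argument gives their second theorem \cite[Theorem 1.3]{CPT}, and shows that its hypothesis $a/b^{p/q} \in L^{q/(q-p)}(\R^N)$ can be dropped.

\begin{theorem} \label{large}
Let $\lambda \ge 0$ and $m \ge 1$. For every sufficiently large $\mu$, there are $m$ distinct pairs $\pm u_1^\mu, \dots, \pm u_m^\mu$ of solutions of \eqref{eq} with $E(u_j^\mu) > 0$, and $\|u_j^\mu\| \to 0$ as $\mu \to \infty$.
\end{theorem}

Results like Theorem \ref{main} begin with Cerami et al.\ \cite{CFS} for the Laplacian in a bounded domain. They were extended to the $p$-Laplacian and the fractional $p$-Laplacian by Perera et al.\ \cite{PSY1,PSY2}. The proof in \cite{CPT}, the only earlier one we know for \eqref{eq}, follows these extensions. It uses a linking theorem built on a pseudo-index and on the piercing property of the cohomological index. To apply that theorem, one needs the indices of the sublevel sets of the Rayleigh quotient and compact subsets having the same index. The convergence in $L^\infty$ is then obtained by two applications of a Moser iteration (see also \cite{CPT2}).

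We use none of these tools. Instead we apply the classical Lusternik-Schnirelmann principle, the one that produces the $\lambda_j$, to
\[
\Phi(u) = \max_{t \ge 0}\, E(tu)
\]
on the unit sphere. This is the reduced functional of the Nehari manifold method, which is normally used when $0$ is a local minimizer of $E$ (see Szulkin and Weth \cite{SW}). If $\lambda > \lambda_1$, some rays miss the Nehari manifold. The point is to keep these rays: $\Phi$ vanishes on them and is still $C^1$ on the whole sphere. Its minimax levels $c_j$ are then taken over the same sets as the $\lambda_j$, and the H\"older inequality gives
\[
0 < c_j \le \frac{s}{N}\, S^{N/sp} \left(\frac{\lambda_j - \lambda}{\delta}\right)^{N/sp} \quad \text{if } \lambda < \lambda_j.
\]
So $c_j$ is below the compactness threshold when $\lambda_j - \lambda < \delta$.

The individual techniques are known. We differentiate $\Phi$ by the envelope argument of Danskin \cite{D}, as is done in \cite{SW}. For $\mu = 0$, $\Phi$ is a function of the quotient $(\norm{u}^p - \lambda J(u))/|u|_r^p$, whose use is familiar in the semilinear case (see Struwe \cite[Section III.2]{St}). Other Nehari type arguments appear in \cite{BCMP} for a critical problem and in \cite{PRSS} on cones. Our compactness lemma condenses the usual Br\'ezis-Lieb argument found in \cite{PSY2,CPT}. The $L^\infty$ bound uses the level set method of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}, with a truncation and a rescaling as in Franzina and Palatucci \cite{FP}. For results like Theorem \ref{large} in bounded domains, see Silva and Xavier \cite{SX}.

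Section \ref{prelim} contains the lemmas, including a proof of the Lusternik-Schnirelmann principle in the form we need. The two theorems are deduced in Section \ref{proofs}.

\section{Preliminaries} \label{prelim}

In this section $\lambda, \mu \ge 0$ are arbitrary. We note that $1/p - 1/r = s/N$ and $r/(r - p) = N/sp$, and we set
\[
c^\ast = \frac{s}{N}\, S^{N/sp}.
\]
From \eqref{weights} we need only that $a$ and $b$ are nonnegative and lie in $L^1(\R^N) \cap L^\infty(\R^N)$. In particular, the H\"older inequality gives
\begin{equation} \label{holder}
J(u) \le |a|_{N/sp}\, |u|_r^p, \qquad G(u) \le |b|_{r/(r-q)}\, |u|_r^q.
\end{equation}

\subsection{Palais-Smale sequences}

If $E'(u)\, u = 0$, then
\[
\norm{u}^p = \lambda\, J(u) + \mu\, G(u) + |u|_r^r, \qquad E(u) = \left(\frac{1}{p} - \frac{1}{q}\right) \mu\, G(u) + \frac{s}{N}\, |u|_r^r.
\]
By \eqref{holder}, such a $u$ therefore satisfies
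\begin{equation} \label{energy}
|u|_r^r \le \frac{N}{s}\, E(u), \qquad \norm{u}^p \le C\, \big(\lambda\, E(u)^{p/r} + E(u)\big),
\end{equation}
with $C$ independent of $u$, $\lambda$, and $\mu$.

\begin{lemma} \label{compact}
If $E'(u_n)\, u_n = 0$, $E'(u_n) \to 0$, and $E(u_n) \to c < c^\ast$, then $(u_n)$ has a convergent subsequence in $W$.
\end{lemma}

\begin{proof}
We use two facts about a sequence $(f_n)$ that is bounded in $L^\tau$ of a $\sigma$-finite measure, $1 < \tau < \infty$, and converges a.e.\ to $f$. It converges weakly to $f$, and
\begin{equation} \label{BL}
\int |f_n - f|^\tau = \int |f_n|^\tau - \int |f|^\tau + o(1)
\end{equation}
(Br\'ezis and Lieb \cite{BL}). Applying the first fact to $|f_n|^{\tau - 2} f_n$ in $L^{\tau/(\tau - 1)}$, we can rewrite \eqref{BL} as
\begin{equation} \label{BL2}
\int |f_n|^{\tau - 2} f_n\, (f_n - f) = \int |f_n - f|^\tau + o(1).
\end{equation}

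By \eqref{energy}, $(u_n)$ is bounded in $W$. The embedding of $W^{s,p}(B)$ in $L^p(B)$ is compact for each ball $B$ (see \cite[Theorem 7.1]{DPV}), so along a subsequence $u_n \to u$ a.e., and $u \in W$ by Fatou's lemma. Let $v_n = u_n - u$. Use \eqref{BL2} on each of the four terms of $E'(u_n)\, v_n$, with the measures $|x - y|^{-N-sp}\, dx dy$, $a\, dx$, $b\, dx$, and $dx$. Since $E'(u_n)\, v_n \to 0$, we get
\[
\norm{v_n}^p - \lambda\, J(v_n) - \mu\, G(v_n) - |v_n|_r^r \to 0.
\]
Here $J(v_n), G(v_n) \to 0$, because $|v_n|^p \wto 0$ in $L^{r/p}(\R^N)$ and $|v_n|^q \wto 0$ in $L^{r/q}(\R^N)$. Hence, by the Sobolev inequality,
\[
\big(1 - S^{-1}\, |v_n|_r^{r - p}\big) \norm{v_n}^p \le o(1).
\]
By \eqref{BL} and \eqref{energy}, $\limsup |v_n|_r^r \le Nc/s < S^{N/sp}$, so $\limsup |v_n|_r^{r - p} < S$. Thus $\norm{v_n} \to 0$.
\end{proof}

\subsection{Cohomological index}

The index of Fadell and Rabinowitz \cite{FR} assigns a number $i(A) \in \set{0,1,\dots,\infty}$ to each symmetric subset $A$ of a Banach space with $0 \notin A$. Only the following standard properties will be used (see also \cite[Proposition 2.12]{PAO}).
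\begin{enumerate}
\item[$(i_1)$] $i(\emptyset) = 0$, and the unit sphere of an $n$-dimensional space has index $n$.
\item[$(i_2)$] $i(A) \le i(B)$ whenever some odd continuous map sends $A$ into $B$.
\item[$(i_3)$] $i(A \cup B) \le i(A) + i(B)$ for closed $A$ and $B$.
\end{enumerate}
Let $\Sigma$ be the unit sphere of $W$, and let $\F_j$ be the family of symmetric sets $M \subset \Sigma$ with $i(M) \ge j$.

\subsection{The Lusternik-Schnirelmann principle}

Let $\Phi \in C^1(W \setminus \set{0})$ be any functional with $\Phi(tu) = \Phi(u)$ for all real $t \ne 0$, and set
\begin{equation} \label{cj}
c_j = \inf_{M \in \F_j}\, \sup_{u \in M}\, \Phi(u),
\end{equation}
so that $c_1 \le c_2 \le \cdots$. We say that $\Phi$ satisfies $(\mathrm{PS})_c$ if each sequence $(u_n) \subset \Sigma$ with $\Phi(u_n) \to c$ and $\Phi'(u_n) \to 0$ has a convergent subsequence. The next result is classical (see, e.g., \cite{PAO,St,Sz}). We include the usual proof for completeness.

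\begin{theorem} \label{LS}
If $c_k, \dots, c_{k+m-1}$ are finite and $\Phi$ satisfies $(\mathrm{PS})_c$ at these levels, then $\Phi$ has $m$ distinct pairs of critical points $\pm v_1, \dots, \pm v_m \in \Sigma$ with $\Phi(v_j) = c_{k+j-1}$.
\end{theorem}

\begin{proof}
Let $c = c_j = \cdots = c_{j+l-1}$ be one of these levels, and let $K$ be the set of critical points in $\Sigma$ at level $c$. It is enough to show that if $K$ is finite, then $K \ne \emptyset$ and $l = 1$. For finite $K$ and small $\rho \in (0,1/2)$, the set $U = \set{u \in \Sigma : \dist(u,K) \le 3 \rho}$ consists of disjoint closed neighborhoods of the points of $K$. So it has an odd continuous map into $\set{\pm 1}$ and $i(U) \le 1$, while $i(U) = 0$ if $K = \emptyset$. It remains to prove that $i(U) \ge l$.

By $(\mathrm{PS})_c$ and homogeneity, there is $\sigma > 0$ such that $\norm{\Phi'} > \sigma$ on the closed symmetric set
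\[
D = \set{u : 1/2 \le \norm{u} \le 3/2,\ \dist(u/\norm{u},K) \ge \rho,\ |\Phi(u) - c| \le \sigma}.
\]
Near each point of $D$, some fixed unit vector $e$ satisfies $\Phi'(\cdot)\, e > \sigma$. Patch these vectors and the zero vector on $W \setminus D$ by a locally Lipschitz partition of unity, and take the odd part. This gives an odd locally Lipschitz field $V$ with $\norm{V} \le 1$, $\Phi'\, V \ge 0$ on $W \setminus \set{0}$, and $\Phi'\, V \ge \sigma$ on $D$. Let $\eta_t$ be the flow of $-V$.

Put $\eps = \rho \sigma/2$, $\Phi^d = \set{u \in \Sigma : \Phi(u) \le d}$, and $A = \set{u \in \Phi^{c + \eps} : \dist(u,K) \ge 3 \rho}$. For $u \in A$ and $0 \le t \le \rho$, the point $\eta_t(u)$ is within $\rho$ of $u$, and its normalization is within $2 \rho$ of $u$. If we had $\Phi(\eta_\rho(u)) > c - \eps$, this orbit would stay in $D$ and $\Phi$ would drop along it by at least $\rho \sigma = 2 \eps$, which is absurd. So the odd continuous map $\eta_\rho/\norm{\eta_\rho}$ sends $A$ into $\Phi^{c - \eps}$. Now \eqref{cj}, $(i_2)$, and $(i_3)$ give
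\[
j + l - 1 \le i(\Phi^{c + \eps}) \le i(A) + i(U) \le i(\Phi^{c - \eps}) + i(U) \le j - 1 + i(U). \qedhere
\]
\end{proof}

\subsection{The maximum along rays}

From now on,
\[
\Phi(u) = \max_{t \ge 0}\, E(tu), \quad u \in W \setminus \set{0},
\]
and $c_j$ denotes its minimax level \eqref{cj}. Clearly $\Phi(tu) = \Phi(u)$ for $t \ne 0$. Since
\[
\frac{d}{dt}\, E(tu) = t^{p-1} \left[\norm{u}^p - \lambda\, J(u) - \mu\, G(u)\, t^{q-p} - |u|_r^r\, t^{r-p}\right],
\]
the maximum is attained at exactly one point $t(u) \ge 0$, the unique nonnegative root of
\begin{equation} \label{root}
\mu\, G(u)\, t^{q-p} + |u|_r^r\, t^{r-p} = \big(\norm{u}^p - \lambda\, J(u)\big)^+.
\end{equation}
The value $t(u) = 0$ is allowed.

\begin{lemma} \label{ray}
The functional $\Phi$ is $C^1$ on $W \setminus \set{0}$, with
\begin{equation} \label{deriv}
\Phi'(u) = t(u)\, E'(t(u)\, u),
\end{equation}
and it satisfies $(\mathrm{PS})_c$ for $0 < c < c^\ast$.
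\end{lemma}

\begin{proof}
If $u_n \to u \ne 0$, then $(t(u_n))$ is bounded by \eqref{root}, and each of its limit points solves \eqref{root} for $u$. So $t(\cdot)$ is continuous. By maximality,
\[
E(t(u)\, v) - E(t(u)\, u) \le \Phi(v) - \Phi(u) \le E(t(v)\, v) - E(t(v)\, u).
\]
By the mean value theorem, each outer expression has the form $t\, E'(tw)\, (v - u)$, with $t \in \set{t(u), t(v)}$ and $w$ on the segment from $u$ to $v$. As $v \to u$, both are therefore equal to $t(u)\, E'(t(u)\, u)\, (v - u) + o(\norm{v - u})$. This proves \eqref{deriv}, whose right-hand side is continuous in $u$.

Let $u_n \in \Sigma$, $\Phi(u_n) \to c \in (0,c^\ast)$, and $\Phi'(u_n) \to 0$. The points $w_n = t(u_n)\, u_n$ satisfy $E'(w_n)\, w_n = 0$ and $E(w_n) \to c$. Since $c > 0 = E(0)$, the numbers $t(u_n) = \norm{w_n}$ stay away from zero for large $n$, so $E'(w_n) \to 0$ by \eqref{deriv}. By Lemma \ref{compact}, $w_n \to w \ne 0$ along a subsequence, and then $u_n \to w/\norm{w}$.
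\end{proof}

\begin{corollary} \label{solutions}
If $0 < c_k \le c_{k+m-1} < c^\ast$, then \eqref{eq} has $m$ distinct pairs of solutions $\pm u_1, \dots, \pm u_m$ with $E(u_j) = c_{k+j-1}$.
\end{corollary}

\begin{proof}
Take $v_j$ from Theorem \ref{LS} and let $u_j = t(v_j)\, v_j$. Then $E(u_j) = c_{k+j-1} > 0$, so $t(v_j) > 0$, and $E'(u_j) = 0$ by \eqref{deriv}. The pairs are distinct because $u_j/\norm{u_j} = v_j$.
\end{proof}

\subsection{Comparison with the eigenvalues}

With the convention $1/0 = \infty$, the numbers $\lambda_j$ are defined by
\begin{equation} \label{lambdaj}
\lambda_j = \inf_{M \in \F_j}\, \sup_{u \in M}\, \frac{1}{J(u)}.
\end{equation}
Sets that meet $\set{J = 0}$ do not affect the infimum, so this is the sequence used in \cite{CPT}. It is known that the $\lambda_j$ are eigenvalues of \eqref{eig} and tend to infinity (see \cite[Theorem 9.2]{PAO}). The proof of Theorem \ref{main} uses only their definition. By \eqref{holder} and the Sobolev inequality, $J \le 1/\delta$ on $\Sigma$, so $\lambda_j \ge \delta$.

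\begin{lemma} \label{levels}
If $0 \le \lambda < \lambda_j$, then
\[
0 < c_j \le c^\ast \left(\frac{\lambda_j - \lambda}{\delta}\right)^{N/sp}.
\]
\end{lemma}

\begin{proof}
By \eqref{holder} and the Sobolev inequality, there is a constant $C$ such that
\[
\Phi(u) \ge E(tu) \ge \frac{t^p}{p}\, \big(1 - \lambda\, J(u)\big) - C\, t^q \quad \text{for } u \in \Sigma,\ 0 \le t \le 1.
\]
Every $M \in \F_j$ has $\inf_M J \le 1/\lambda_j$. So $c_j \ge (1 - \lambda/\lambda_j)\, t^p/p - C\, t^q$, which is positive for small $t > 0$.

Given $\Lambda > \lambda_j$, choose $M \in \F_j$ on which $1 \le \Lambda\, J$. For $u \in M$ and $t \ge 0$, \eqref{holder} gives
\[
E(tu) \le \frac{\Lambda - \lambda}{p}\, |a|_{N/sp}\, |tu|_r^p - \frac{1}{r}\, |tu|_r^r \le \frac{s}{N} \left[(\Lambda - \lambda)\, |a|_{N/sp}\right]^{N/sp} = c^\ast \left(\frac{\Lambda - \lambda}{\delta}\right)^{N/sp},
\]
where we maximized over the value of $|tu|_r$. The last expression thus bounds $c_j$. Let $\Lambda \searrow \lambda_j$.
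\end{proof}

\subsection{A uniform bound}

Only solutions that are small in $L^r(\R^N)$ have to be estimated, and for these the critical term can be absorbed.

\begin{lemma} \label{sup}
For each $L > 0$ there is $\eps = \eps(N,s,p,L) > 0$ with the following property. If $u \in W$ is a weak solution of $(- \Delta_p)^s\, u = f$, where $f \in L^{r/(r-1)}(\R^N)$ and
\begin{equation} \label{growth}
|f| \le L\, \big(|u|^{p-1} + |u|^{r-1}\big),
\end{equation}
and if $|u|_r \le \eps$, then $|u|_\infty \le |u|_r/\eps$.
\end{lemma}

\begin{proof}
We may assume $u \ne 0$. The equation and \eqref{growth} are preserved when $(u,f)$ is replaced by $\pm (\kappa u, \kappa^{p-1} f)$ with $\kappa \ge 1$. Taking $\kappa = \eps/|u|_r$, we see that it suffices to prove $u \le 1$ a.e.\ when $|u|_r = \eps$. Below, $C$ denotes constants depending only on $N$, $s$, $p$, and $L$.

For $1/2 \le h \le 1$, let $v = (u - h)^+$ and
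\[
g(h) = \int_{\R^N} v\, dx = \int_h^\infty \big|\set{u > t}\big|\, dt.
\]
Then $g(h) \le 2^{r-1} \eps^r$, since $v \le 2^{r-1} |u|^r$. Moreover, $g$ is absolutely continuous and $- g'(h) = |\set{u > h}|$ for a.e.\ $h$. The difference $v(x) - v(y)$ lies between $0$ and $u(x) - u(y)$. So $v \in W$, and testing the equation with $v$ gives
\[
\norm{v}^p \le \int_{\R^{2N}} \frac{|u(x) - u(y)|^{p-2}\, (u(x) - u(y))\, (v(x) - v(y))}{|x - y|^{N+sp}}\, dx dy = \int_{\R^N} fv\, dx.
\]
Where $v > 0$ we have $0 < u \le 1 + v$ and hence $|f| \le C\, (1 + v^{r-1})$. Thus
\[
S\, |v|_r^p \le C\, g(h) + C\, |v|_r^r \le C\, g(h) + C\, \eps^{r-p}\, |v|_r^p,
\]
and $|v|_r^p \le C\, g(h)$ if $\eps$ is small. By the H\"older inequality,
\[
g(h) \le |v|_r\, \big|\set{u > h}\big|^{1 - 1/r} \le C\, g(h)^{1/p}\, (- g'(h))^{1 - 1/r} \quad \text{for a.e.\ } h.
\]
Suppose that $g(1) > 0$. Then $g > 0$ on $[1/2,1]$, and the last inequality reads $1 \le - C\, g^{-\theta} g'$, where $\theta = (1 - 1/p)/(1 - 1/r) < 1$. Integration over $[1/2,1]$ yields
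\[
1 \le C\, g(1/2)^{1 - \theta} \le C\, \eps^{r (1 - \theta)},
\]
which is false for small $\eps$. So $g(1) = 0$, that is, $u \le 1$ a.e.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{large}} \label{proofs}

\subsection{Proof of Theorem \ref{main}}

Let $d = \lambda_k - \lambda \in (0,\delta)$. Note that $\lambda > 0$ since $\lambda_k \ge \delta$. By Lemma \ref{levels},
\[
0 < c_k \le c_{k+m-1} \le c^\ast\, (d/\delta)^{r/(r-p)} < c^\ast.
\]
So Corollary \ref{solutions} provides $m$ distinct pairs of solutions $\pm u_j^\lambda$ with $0 < E(u_j^\lambda) \le c^\ast\, (d/\delta)^{r/(r-p)}$. By \eqref{energy}, both $\|u_j^\lambda\|$ and $|u_j^\lambda|_r$ are $O(d^{1/(r-p)})$ as $d \to 0$.

The right-hand side of \eqref{eq} belongs to $L^{r/(r-1)}(\R^N)$ by the H\"older inequality. Since $t^{q-1} \le t^{p-1} + t^{r-1}$ for $t \ge 0$, it satisfies \eqref{growth} with $L = \lambda_k\, |a|_\infty + \mu\, |b|_\infty + 1$, which does not depend on $\lambda$. For small $d$, Lemma \ref{sup} therefore gives $|u_j^\lambda|_\infty \le |u_j^\lambda|_r/\eps = O(d^{1/(r-p)})$. \qed

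\begin{remark}
The eigenvalues need not coincide for the existence part: Lemma \ref{levels} and Corollary \ref{solutions} give $m$ pairs of solutions whenever $\lambda < \lambda_k \le \lambda_{k+m-1} < \lambda + \delta$. Also, the argument is unchanged if $\F_j$ is restricted to closed sets, and on these the Krasnoselskii genus satisfies $(i_1)$--$(i_3)$. So Theorem \ref{main} holds as well for the eigenvalues defined by the genus, which lacks the piercing property used in \cite{CPT}.
\end{remark}

\subsection{Proof of Theorem \ref{large}}

Fix $k$ with $\lambda_k > \lambda$ and let $n = k + m - 1$. By Lemma \ref{levels}, $c_k > 0$ for every $\mu$. Choose $n$ distinct points in the support of the measure $b\, dx$, and $n$ smooth bump functions with disjoint supports, each positive at one of these points. Let $M$ be the unit sphere of their span. Then $M \in \F_n$ by $(i_1)$, and $\kappa = \min_M G > 0$. Hence
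\[
c_n \le \max_{t \ge 0} \left(\frac{t^p}{p} - \frac{\mu \kappa\, t^q}{q}\right) = \left(\frac{1}{p} - \frac{1}{q}\right) (\mu \kappa)^{-p/(q-p)} \to 0 \quad \text{as } \mu \to \infty.
\]
For large $\mu$, Corollary \ref{solutions} gives $m$ distinct pairs of solutions $\pm u_j^\mu$ with $0 < E(u_j^\mu) \le c_n$. They tend to zero in $W$ by \eqref{energy}. \qed

\end{document}
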